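# The connectivity of an arbitrary building

Claude

*Autonomous unpublished manuscript*

**Abstract.** Björner and Vorwerk proved that the chamber graph of a thick, spherical, locally finite building has connectivity equal to its degree. We remove all three hypotheses. For every building of finite rank, the connectivity is the smaller of two numbers: the minimum degree, and the least size of a spherical residue whose type disconnects the presentation diagram. If there is no such residue, any two chambers x, y are joined by min(deg x, deg y) internally disjoint galleries. We also strengthen the conclusion in the original setting. In rank at least two, a disconnecting set of fewer than 2q − q_max − 1 chambers can only cut off a single chamber, and this bound is sharp.

## 1. Introduction

Let Δ be a building of type (W,S), with S finite and nonempty. We identify Δ with its set of chambers and write G for its chamber graph. Every panel has at least two chambers, and Δ is *thick* if every panel has at least three. Cardinalities are taken in ℕ ∪ {∞}.

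Write κ(G) for the vertex connectivity of G, and κ(x,y) for the supremum of the sizes of families of internally disjoint x–y galleries. A *separation* is a partition (A,F,B) of Δ with no edge between A and B. Its *order* is |F|.

### Previous results

The best previous result that I know is the following.

**Theorem** (Björner–Vorwerk [2, Theorem 4.4]). *If Δ is thick, spherical and locally finite, then G is regular of some degree q, and κ(G) = q.*

They also prove that κ(G) = |S| for Coxeter complexes in which every product st has finite order m_st [2, Theorem 3.2]. For finite W this also follows from Balinski's theorem.

Their method makes detours inside residues of rank two. It carries over to thick, locally finite buildings with all m_st finite, but it needs both the finiteness of the m_st and constant panel sizes in each type. Their conclusion fails for trees [2, Remark 4.5]. Moreover, a finite building that is not thick need not have a regular chamber graph. For example, subdividing every edge of K_{3,4} gives a generalized quadrangle with chambers of degrees 3 and 4.

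The *presentation diagram* Γ has vertex set S, with distinct s,t adjacent when m_st < ∞. A set J ⊆ S is *spherical* if W_J is finite. Call J a *splitting set* if it is spherical and Γ − J has at least two components. The empty set is allowed.

It is known that W has more than one end exactly when there is a splitting set ([4, Theorem 8.7.2], [8]). See [3] for ends of groups acting on locally finite buildings. These results concern the existence of finite cuts separating ends, and do not determine their least size.

### New results

Put

$$\mu=\min_{x\in\Delta}\deg x,\qquad \rho=\rho(\Delta)=\min\{|R| : R\text{ is a residue whose type is a splitting set}\},$$

with min ∅ = ∞.

**Theorem 1.** *For every building Δ of finite rank,*

$$\kappa(G)=\min(\mu,\rho).$$

*Moreover, κ(x,y) ≥ min(deg x, deg y, ρ) for all distinct chambers x,y. In particular, if W is finite or one-ended, then*

$$\kappa(x,y)=\min(\deg x,\deg y).$$

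No thickness, regularity, local finiteness or group action is assumed. For example:

- The Cayley graph of any Coxeter system has connectivity min(|S|, min_J |W_J|), where J ranges over the splitting sets.
- Every finite building has κ(G) = μ. So does every building whose Weyl group is the reflection group of a compact hyperbolic polygon.
- If S = {s,t,u} and (m_su, m_tu, m_st) = (2,3,∞), then κ(G) is the least size of a u-panel.

The main step in the nonspherical case is a quantitative form of the results on ends. Boundedness always refers to gallery distance.

**Theorem 2.** *The least order of a separation (A,F,B) with both A and B unbounded is ρ.*

The last theorem strengthens the conclusion of [2] under its original hypotheses, where ρ = ∞.

**Theorem 3.** *Suppose that |S| ≥ 2 and that every s-panel has q_s + 1 chambers, where 2 ≤ q_s < ∞. Put*

$$q=\sum_s q_s,\qquad q_{\max}=\max_s q_s,\qquad \xi=2q-q_{\max}-1.$$

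*The least order of a separation with |A|,|B| ≥ 2 is min(ξ,ρ). If |F| < min(ξ,ρ) and G − F is disconnected, then G − F has exactly two components, one of which is a single chamber.*

Since ξ > q, the minimum cuts are exactly the neighbourhoods of chambers whenever ρ > q.

Theorem 3 is an extraconnectivity statement in the sense of [6]. In rank two it concerns edge cuts of generalized polygons, and for abelian W it concerns products of complete graphs. These special cases overlap with that literature, and I claim no novelty for them.

## 2. Preliminaries

Write ℓ for length in W, and D(w) = {s : ℓ(sw) < ℓ(w)} for the left descent set. A *prefix* of w is an element represented by an initial segment of a reduced word for w. The longest element of a finite W is w₀.

We use the following standard facts. Fact (C3) is from [5]; for the others see [1, Chapters 2, 4 and 5].

**(C1)** The set D(w) is spherical and lies in the support of w. If v is a prefix of w, then D(v) ⊆ D(w). If W is finite, every w is a prefix of w₀, and ℓ(ww₀) = ℓ(w₀) − ℓ(w) and D(ww₀) = S ∖ D(w).

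**(C2)** If s,t ∈ S, s ∉ D(w) and s ∈ D(wt), then wt = sw.

**(C3)** In an infinite irreducible Coxeter group, every proper standard parabolic subgroup has infinite index.

Let δ be the Weyl distance, d = ℓ∘δ the gallery distance, and P_s(x) the s-panel containing x.

**(B1)** A gallery of reduced type is minimal, and its type represents the Weyl distance between its ends. For each reduced word for δ(x,y), there is exactly one x–y gallery of that type.

**(B2)** A J-residue R is convex and is a building of type (W_J,J). Each chamber c has a unique nearest chamber z = pr_R c in R. It is characterized by D(δ(z,c)) ∩ J = ∅. For any x ∈ R, the element δ(z,c) is the shortest element of W_J δ(x,c), and d(x,c) = d(x,z) + d(z,c). The fibres of pr_R are connected.

**(B3)** We use the system of all apartments. Any two chambers lie in an apartment. Apartments are convex copies of W. A J-residue that meets an apartment meets it in a coset of W_J.

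**(B4)** Suppose that W is finite. Chambers are *opposite* if their Weyl distance is w₀. Opposite chambers lie in a unique apartment. Every chamber has an opposite in every apartment, namely any farthest chamber of that apartment.

Residues of types J and w₀Jw₀ are *opposite* if they contain opposite chambers. The projections between opposite residues are mutually inverse bijections. A residue meeting an apartment is opposite to exactly one residue meeting that apartment.

If P,P* are opposite panels, P has type s, and p ∈ P, then p* = pr_{P*} p satisfies δ(p,p*) = sw₀. All other chambers of P* are opposite p.

**Lemma 2.1.** *If residues R,R′ of a spherical building have a common opposite residue, then every set meeting all R–R′ galleries has at least |R| elements.*

*Proof.* Project onto the common opposite. The |R| fibres are disjoint and connected, and each meets both R and R′. ∎

## 3. Spherical buildings

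In this section W is finite.

**Lemma 3.1.** *Opposite chambers x,y are joined by deg x internally disjoint galleries.*

*Proof.* Write S = {s₁,…,s_n}, with indices modulo n. For 0 ≤ k ≤ n, put I_{i,k} = {s_i,…,s_{i+k−1}}. By (C1), there is a reduced word ω_i for w₀ that passes successively through the longest elements of the groups generated by I_{i,1},…,I_{i,n}. It starts with s_i.

An element v ≠ 1,w₀ represented by an initial segment of ω_i determines i. Indeed, its support is some I_{i,k}, which determines i if k < n. If k = n, then D(v) contains I_{i,n−1} and is not S. Hence D(v) = I_{i,n−1}, which again determines i.

Let P = P_{s_i}(x), and let P* be the opposite panel containing y. For each p ∈ P ∖ {x}, (B1) and (B4) give a gallery x,p,…,p* of type ω_i. Append y if p* ≠ y. Doing this for all i gives deg x galleries.

An interior chamber c with δ(x,c) ≠ w₀ determines i by the preceding paragraph, and then determines p by (B1). Any other interior chamber is a neighbour p* of y. It determines the panel P*, hence i, and then p by (B4). So the galleries are internally disjoint. ∎

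The next lemma is the familiar description of the half-apartments along a wall.

**Lemma 3.2.** *Let Σ be an apartment and P a panel with P ∩ Σ = {x,x′}. There are connected sets β_p ⊆ pr_P⁻¹(p), for p ∈ P, such that:*

1. *β_x ∪ β_{x′} = Σ;*
2. *for p ≠ r, the set β_p ∪ β_r is an apartment in which opposition interchanges β_p and β_r.*

*Proof.* Let s be the type of P, and let P* be the opposite panel meeting Σ. Define β_p as the union of all minimal galleries from p to p*.

For p ≠ r, the chambers p and r* are opposite. Their apartment contains r and p* by convexity. Identify it with W so that p,r,p*,r* are 1,s,sw₀,w₀. Since d(w,sw₀) = ℓ(w₀) − ℓ(sw) and d(w,w₀) = ℓ(w₀) − ℓ(w), we obtain

$$\beta_p=\{w:s\notin D(w)\},\qquad \beta_r=\{w:s\in D(w)\}.$$

This proves (2) and the assertion about projections. For {p,r} = {x,x′}, the chambers p and r* lie in Σ, which proves (1). ∎

Call Z an *x–y cut* if it consists of chambers other than x,y, together with the edge xy when that edge exists, and G − Z has no x–y gallery. By Menger's theorem, κ(x,y) is the least size of an x–y cut.

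**Proposition 3.3.** *In any spherical building, κ(x,y) = min(deg x, deg y) for all x ≠ y.*

*Proof.* The upper bound is clear. Suppose that an x–y cut Z has |Z| < min(deg x, deg y). By Lemma 3.1, every chamber opposite x lies in Z or in the component of x in G − Z. The same holds for y. Consequently:

(∗) Every connected set that avoids x and contains an opposite of x and an opposite of y contains a chamber of Z.

Choose an apartment Σ containing x and y. It is |S|-connected by [2, Theorem 3.2], so it contains at least |S| elements of Z.

For each neighbour p of x outside Σ, take the set β_p given by Lemma 3.2 for Σ and the panel P_s(x) containing p. This set is disjoint from Σ. It contains an opposite of every chamber of Σ, because it forms an apartment with either half of Σ. By (∗), it meets Z.

These sets are pairwise disjoint. To see this, let c ∈ β_p and t ≠ s. Both chambers of P_t(x) ∩ Σ lie in β_x, hence in the apartment β_x ∪ β_p. By convexity, the projection of c onto P_t(x) is one of them. Thus exactly one of the projections of c onto the panels of x lies outside Σ, and it is p. So c determines p.

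There are deg x − |S| choices of p. Hence |Z| ≥ |S| + (deg x − |S|), a contradiction. ∎

## 4. Linking families of residues

The next proposition lets us cross a spherical residue without any assumption on its panel sizes.

**Proposition 4.1.** *Let Δ be spherical, let J ⊊ S, and let R₀ be a J-residue. Suppose that Δ ∖ R₀ = U ⊔ V, where U and V are nonempty unions of J-residues. If a finite set T meets every U–V gallery, then |T| ≥ |R| for some J-residue R.*

Here T may contain ends of the galleries.

*Proof.* **The thin case.** Suppose that Δ = W. We show that |T| ≥ |W_J|, and in this case we also allow R₀ = ∅.

First, W ∖ R₀ is connected. If R₀ ≠ ∅, translate so that w₀ ∈ R₀. If a prefix v of w lies in R₀, then w lies on a minimal gallery from v to w₀, so w ∈ R₀. Thus every element outside R₀ is joined to 1 outside R₀.

There is therefore an edge between U and V. After another translation, we may assume that W_J ⊆ U and sW_J ⊆ V for some s ∉ J. Put H = {w : s ∉ D(w)}, and let w_J be the longest element of W_J.

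Let u ∈ W_J. By (C1) and (B2), the fibre over u of the projection onto W_J contains both u ∈ H and uw_Jw₀ ∉ H. Follow a gallery between them in this fibre, stopping just before it first leaves H. Call the resulting gallery γ_u, and its last chamber w. By (C2), the next chamber is sw.

Hence γ_u ∪ sγ_u is a gallery from u to su. These |W_J| galleries are disjoint, because the γ_u are disjoint subsets of H and sH = W ∖ H. This settles the thin case.

For general Δ we distinguish two cases.

**Case 1: some apartment Σ misses U or V.** Say it misses U. Choose a J-residue R ⊆ U and an apartment meeting both R and R₀. Let R* be the residue opposite R that meets this apartment. By (B4), R* is not opposite R₀.

A chamber of R* has an opposite in Σ, so some J-residue R′ meeting Σ is opposite R*. It is neither R₀ nor contained in U, so R′ ⊆ V. Lemma 2.1 gives |T| ≥ |R|.

**Case 2: every apartment meets both U and V.** The thin case gives |T ∩ Σ| ≥ |W_J| for every apartment Σ. An infinite panel would yield infinitely many disjoint apartments by Lemma 3.2. Since T is finite, all panels are finite, and so Δ is finite.

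The number of apartments containing a chamber x equals the number of chambers opposite x. For any panel P containing x, this is the sum of |P*| − 1 over the panels P* opposite P. It is therefore the same for adjacent chambers, and hence is a constant a > 0. For every J-residue R,

$$a|T|=\sum_\Sigma|T\cap\Sigma|\ \ge\ \sum_\Sigma|R\cap\Sigma|=a|R|.\qquad ∎$$

## 5. Proof of Theorem 2

### Branches and the upper bound

Let J be a splitting set. Write S = K ∪ L, where K ∩ L = J, both K and L properly contain J, and m_st = ∞ for all s ∈ K ∖ J and t ∈ L ∖ J.

Call the residues of types K and L *pieces*. Each J-residue lies in exactly two pieces. This is the tree-like decomposition used in [7] and [3]; we prove the properties that we need.

For a piece Q and a J-residue R ⊆ Q, define the *branch*

$$H(Q,R)=\mathrm{pr}_Q^{-1}(R).$$

Branches are connected. Every fibre of pr_Q is unbounded. Indeed, if Q has type K, take s ∈ K ∖ J and t ∈ L ∖ J. An infinite gallery of type tsts⋯ starting at z ∈ Q then stays in the fibre over z. Type L is symmetric.

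**Lemma 5.1.** *Let Q,Q′ be the two pieces containing R. Then H(Q,R) and H(Q′,R) have union Δ and intersection R. No edge joins H(Q,R) ∖ R to H(Q′,R) ∖ R.*

*Proof.* Let Q have type K, and put w(c) = δ(pr_R c, c). By (B2),

$$c\in H(Q,R)\iff D(w(c))\subseteq L\setminus J,$$

$$c\in H(Q',R)\iff D(w(c))\subseteq K\setminus J.$$

The set D(w(c)) is spherical and disjoint from J, so at least one condition holds. Both hold exactly when w(c) = 1.

Let a,b ∉ R be t-adjacent, and put w = w(a). Then w(b) is the shortest element of W_Jw or of W_Jwt. By (C2), either D(wt) ∩ J = ∅ or wt ∈ W_Jw. Hence w(b) ∈ {w,wt}.

So one of the nontrivial elements w(a), w(b) is a prefix of the other. They have a common left descent, and therefore a,b lie in the same branch. ∎

Thus every residue of splitting type is the middle set of a separation with two unbounded sides.

### The lower bound

Let (A,F,B) be a separation with |F| < ρ. In particular F is finite. We prove by induction on |S| that A or B is bounded. This is immediate if W is finite or F is empty, so assume otherwise.

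**Suppose that there is no splitting set.** We use the standard argument for one-endedness to show that

$$W_{\ge r}=\{w:\ell(w)\ge r\}$$

is connected for every r. This is clear for r = 0.

Take a gallery in W_{≥r} with ends in W_{≥r+1}. A chamber w of length r on it lies between chambers ws and wt of length r + 1. The right descent set I = D(w⁻¹) is spherical, so s and t are joined by a path in Γ − I.

For consecutive vertices s′,t′ of that path, the coset wW_{\{s′,t′\}} is a finite cycle whose unique shortest element is w. Going round the cycle joins ws′ to wt′ in W_{≥r+1}. We can therefore bypass every chamber of length r, and W_{≥r+1} is connected.

If A and B were both unbounded, we could choose x ∈ A and y ∈ B at distance greater than diam F from F. An apartment containing x and y meets F, say in z. Identify it with W so that z = 1. Then x and y are joined in W_{≥r} for r = diam F + 1. This set misses F, a contradiction.

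**Now suppose that J is a splitting set**, with K,L as above. Call X ⊆ Δ *mixed* if both X ∩ A and X ∩ B are unbounded. An unbounded set that is not mixed has a *colour*, namely the one of A,B that it meets in an unbounded set. We use the following observation.

(†) If a connected set avoiding F meets each of two unmixed sets in an unbounded set, then those two sets have the same colour.

Our aim is to show that Δ is not mixed.

*Step 1. No piece is mixed.*

Every splitting set I of (W_K,K) is a splitting set of (W,S). Indeed, a path in Γ − I can leave and re-enter K only through the clique J ∖ I, so its excursions outside K can be removed. The same holds for L. Thus ρ(Q) ≥ ρ for every piece Q, and the induction hypothesis applies to Q.

*Step 2. Let R be a J-residue, with pieces Q,Q′. Among H(Q,R), H(Q′,R) and those of Q,Q′ that are nonspherical, all unmixed sets have the same colour.*

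Each listed set meets every fibre of pr_R in an unbounded set. For H(Q,R), this holds because pr_Q⁻¹(z) ⊆ pr_R⁻¹(z) for z ∈ R, and likewise for H(Q′,R). For a nonspherical piece, it follows from (B2), since the finite group W_J has infinite index in the Weyl group of the piece.

As |F| < |R|, some fibre of pr_R avoids F. Now apply (†).

*Step 3. Let Q,Q′ be the pieces containing a J-residue R₀, in either order. If H(Q′,R₀) is mixed, then H(Q,R) is mixed for some J-residue R ⊆ Q other than R₀.*

By Lemma 5.1,

$$H(Q',R_0)=R_0\ \sqcup\bigsqcup_{R\subseteq Q,\ R\ne R_0}H(Q,R).\tag{1}$$

Suppose that no branch on the right is mixed. We claim that they all have the same colour. If Q is nonspherical, they all have the colour of Q, by Steps 1 and 2.

If Q is spherical, let U and V be the unions of those R ≠ R₀ whose branches have colours A and B respectively. Suppose that both are nonempty. Since |pr_Q(F)| < ρ, Proposition 4.1 gives a U–V gallery γ in Q avoiding pr_Q(F). The set pr_Q⁻¹(γ) is connected, avoids F, and meets branches of both colours in unbounded sets. This contradicts (†) and proves the claim.

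Say the common colour is A. Each branch on the right of (1) that avoids F is connected, so it lies in A. Only finitely many of them meet F, and each of those meets B in a bounded set. Also R₀ is bounded. Hence H(Q′,R₀) is not mixed, which proves Step 3.

*Step 4. Conclusion.*

If some branch were mixed, Step 3 would give an infinite decreasing sequence of mixed branches H(Q_i,R_i), where R_i and R_{i+1} are distinct residues in Q_{i+1}. Each of these branches is connected, so it meets F. As F is finite, some chamber z lies in all of them.

The unique chamber of Q_{i+1} nearest to z then lies in R_{i+1}. So d(z,R_{i+1}) < d(z,R_i) for every i, which is impossible.

Thus no branch is mixed. The two branches at any J-residue have the same colour by Step 2, and they cover Δ. Hence Δ is not mixed. This proves Theorem 2. ∎

## 6. Proof of Theorem 1

A *ray* is a one-way infinite gallery of reduced type.

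**Lemma 6.1.** *Suppose that W is infinite, x ∈ Δ and u ∈ S. There are rays starting at x, one through each neighbour of x, that are disjoint except at x. They can be chosen so that those whose first step is not of type u lie in the fibre over x of the projection onto P_u(x).*

*Proof.* Let S₀ generate an infinite irreducible component of W. For s ∈ S₀, the elements w ∈ W_{S₀} with D(w) ⊆ {s} are the shortest coset representatives for the subgroup generated by S₀ ∖ {s}. They form an infinite set by (C3), and this set is closed under prefixes. König's lemma gives an infinite reduced word ω_s all of whose nonempty initial segments have descent set {s}.

Choose v ∈ S₀ ∖ {u}. For s ∉ S₀ put ω_s = sω_v. Its nonempty initial segments have descent set {s} or {s,v}. Thus nonempty initial segments of different words ω_s represent different elements.

For each p ∈ P_s(x) ∖ {x}, take a ray x,p,… of type ω_s. A chamber c ≠ x on it determines s through δ(x,c), and then determines p by (B1). If s ≠ u, then u ∉ D(δ(x,c)), which gives the last assertion. ∎

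We first prove that κ(x,y) ≥ min(deg x, deg y, ρ). For finite W this is Proposition 3.3.

Let W be infinite, and suppose that Z is an x–y cut of smaller size. By Lemma 6.1, some ray from x and some ray from y avoid Z. The components of x and y in G − Z are therefore unbounded. If Z contains the edge xy, replace that edge by the chamber x. We obtain a separation of order |Z| < ρ with two unbounded sides, contrary to Theorem 2.

Hence κ(G) ≥ min(μ,ρ). The inequality κ(G) ≤ μ holds in every graph, and κ(G) ≤ ρ follows from Lemma 5.1. ∎

## 7. Proof of Theorem 3

For distinct chambers x,x′, let N(x,x′) be the set of other chambers adjacent to at least one of them. If x,x′ are s-adjacent, then |N(x,x′)| = 2q − q_s − 1. Nonadjacent chambers have at most two common neighbours by (B1). In all cases,

$$|N(x,x')|\ge\xi.\tag{2}$$

For the upper bound, take x,x′ in an s-panel with q_s = q_max. Put A = {x,x′} and F = N(x,x′), so that |F| = ξ. If x″ is a third chamber of the panel and t ≠ s, then the q_t ≥ 2 chambers of P_t(x″) ∖ {x″} lie outside A ∪ F. Together with Theorem 2, this gives the upper bound min(ξ,ρ).

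For the lower bound, suppose that (A,F,B) is a separation with |A|,|B| ≥ 2 and |F| < min(ξ,ρ). We reach a contradiction in each of three cases.

### Case 1: W is infinite

By Theorem 2, we may assume that A is bounded. By (2), A contains two adjacent chambers, say in a u-panel P. Then P ⊆ A ∪ F.

For each p ∈ P ∩ A, Lemma 6.1 gives q − q_u rays in pr_P⁻¹(p) that are disjoint except at p. Each of them meets F. For p ∈ P ∩ F, the fibre contains the chamber p of F.

So two fibres contain at least q − q_u chambers of F each, and all the others contain at least one. Therefore |F| ≥ 2(q − q_u) + q_u − 1 ≥ ξ.

### Case 2: W is finite and |S| ≥ 3

Choose u with q_u minimal, and put J = S ∖ {u} and q′ = q − q_u. Then

$$\xi\le 2q'+q_u-1\le 3q'.\tag{3}$$

Every J-residue R has at least ξ chambers. To see this, order J and count the galleries from a fixed chamber whose types are strictly increasing. By (B1) they have distinct ends. With r = q′ − q_max ≥ 2, this gives

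$$|R|\ge\prod_{s\in J}(1+q_s)\ge(1+q_{\max})(1+r)=\xi+r(q_{\max}-1)-2(q_u-1)\ge\xi.$$

Any two chambers x,y of a thick spherical building have a common opposite. The usual proof is to choose c opposite x with d(c,y) maximal. If c is not opposite y, then in some panel of c all other chambers are farther from y. At most one of them fails to be opposite x, and thickness gives a contradiction.

Thus any two J-residues have a common opposite. If one J-residue missed A and one missed B, then F would meet every gallery between them, and Lemma 2.1 would give |F| ≥ ξ. We may therefore assume that every J-residue meets B.

By Theorem 1, every J-residue meeting A now contains at least q′ chambers of F. By (3), there are at most two such residues. Note that a u-panel meets each J-residue at most once.

Suppose that there are two. A u-panel meeting A has at least q_u − 1 chambers outside both, and these lie in F. Hence |F| ≥ 2q′ + q_u − 1 ≥ ξ.

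Suppose that there is just one, and fix distinct x,x′ ∈ A. Each a ∈ N(x,x′) ∩ A has a u-neighbour in F ∖ N(x,x′), and these neighbours are distinct for distinct a. All other elements of N(x,x′) lie in F. Hence |F| ≥ |N(x,x′)| ≥ ξ.

### Case 3: W is finite and |S| = 2

Write S = {1,2} with q₁ ≤ q₂, so that ξ = 2q₁ + q₂ − 1. Consider the incidence graph, whose vertices are the panels and whose edges are the chambers. It is connected, simple and bipartite, and apartments are cycles in it.

Call a partition (U,V) of its vertices *admissible* if each part has at least three vertices, including one of type 2. An edge is *crossing* if it joins U to V.

The panels meeting A and the remaining panels form an admissible partition, all of whose crossing edges lie in F. Choose an admissible partition with the fewest crossing edges, and subject to that with |U| minimal. It has fewer than ξ crossing edges.

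A part with exactly three vertices spans at most two edges. It would give at least (q₂+1) + 2(q₁+1) − 4 = ξ crossing edges. A part with one vertex of type 2 and k ≥ 2 vertices of type 1 spans at most k edges. It would give at least q₂ + 1 + k(q₁−1) ≥ ξ crossing edges. Neither can occur, so moving any one vertex to the other part preserves admissibility.

Take a crossing edge z with ends P ∈ U and P′ ∈ V. Let a and b be the numbers of noncrossing edges at P and P′. Minimality gives 2a > |P| and 2b ≥ |P′|. Therefore

$$(a-1)(b-1)\ge\lceil q_1/2\rceil\lfloor q_1/2\rfloor\ge q_1-1.\tag{4}$$

Exactly q + 1 − a − b crossing edges are incident with P or P′. We show that there are at least ab others.

Every minimal gallery of three chambers lies in the same number n₀ > 0 of apartments. Indeed, orient it to have type 12. By (B1), (B3) and (B4), the apartments containing it correspond to its continuations to a gallery of alternating type and length m₁₂. The number of these depends only on q₁, q₂ and m₁₂.

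Hence ab·n₀ apartments contain z together with a noncrossing edge at each of P and P′. Each is a cycle, so it contains another crossing edge c, necessarily with d(z,c) ≥ 2.

A fixed such c lies in at most n₀ of these apartments. This is because every apartment containing z and c contains the first three chambers of a fixed minimal z–c gallery. So there are at least ab such edges c.

By (4), the total number of crossing edges is at least

$$q+1-a-b+ab=q+(a-1)(b-1)\ge q+q_1-1=\xi,$$

a contradiction.

This proves the first assertion of Theorem 3. For the second, let |F| < min(ξ,ρ). By the first assertion, G − F has at most one component with two or more chambers. By (2), it has at most one component consisting of a single chamber. ∎
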